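\documentclass[10pt]{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb,times}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\TT}{\mathfrak{t}}

\title{Rigidity of the Krichever genus on homogeneous spaces\\ and affine reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem, treated by Buchstaber and Terzi\'c, that the Krichever genus is rigid under the maximal torus on every homogeneous $SU$-manifold of positive Euler characteristic. The localization formula writes the equivariant genus as a sum over the Weyl group whose possible poles are simple and lie on affine hyperplanes. The $SU$-condition makes this sum invariant under a reflection in each of these hyperplanes, and an invariant function cannot have a simple pole along a mirror. The sum is therefore entire and periodic, hence constant. The same proposition gives the rigidity of the elliptic genus of level $N$ on homogeneous spaces.
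\end{abstract}

\tableofcontents

\section{Introduction}

A Hirzebruch genus of a manifold with an action of a torus $T$ has an equivariant extension, which is a power series on the Lie algebra of $T$. The genus is called rigid on the manifold when this series is constant. Krichever~\cite{KR} introduced a genus defined by the Baker--Akhiezer function and proved that it is rigid on $SU$-manifolds. This property characterizes it~\cite{CH}.

Buchstaber and Terzi\'c~\cite{BTer} showed that on homogeneous spaces such results can be obtained from the theory of roots. The principal result of this kind, proved in \S 4.1 of their paper and again in \S 4.2, says that {\it the Krichever genus is rigid under the maximal torus on any compact homogeneous space $G/H$ of positive Euler characteristic with an invariant almost complex structure whose first Chern class vanishes}. Here we give a simpler proof of this theorem, for all such spaces and all parameters of the genus.

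The usual proofs of rigidity write the equivariant genus as an elliptic function and apply Liouville's theorem. The work lies in showing that this function has no poles, and it has been done in several ways.
\begin{itemize}
\item For general manifolds, Bott and Taubes~\cite{BT}, Hirzebruch~\cite{HLN} and Krichever~\cite{KR} study the submanifolds fixed by finite subgroups of the circle.
\item Liu~\cite{Liu} varies the elliptic curve, moves a pole to the real axis by a modular transformation, and excludes it there by the equivariant index theorem. The survey~\cite{Wa} presents this as the simplest of the general proofs.
\item The first proof in~\cite{BTer} checks periodicity in coordinates chosen among the roots of the structure. It takes regularity at the origin from the geometric expansion of the universal toric genus, and then carries this regularity to the other polar hyperplanes by periods.
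\item The second proof in~\cite{BTer} needs no such topological input. It pairs the fixed points by reflections, compares the weights in each pair by going through the types of roots, and computes the residues.
\end{itemize}

We replace this part of the argument by one observation. The $SU$-condition makes the localization sum invariant under an affine reflection in every hyperplane that could carry a pole, and such a symmetry rules out a simple pole. This treats all the hyperplanes at once, including those through the origin. It needs no modularity, no index theorem, no regularity supplied by topology, no basis of roots, no case distinction and no residues. The argument does use the action of $G$, so it does not reprove Krichever's theorem for general $SU$-manifolds.

The underlying principle is classical: an anti-invariant function is divisible by the equations of the mirrors. It is familiar from Weyl's character formula and from Macdonald's evaluation of a trigonometric sum over the Weyl group~\cite{Mac}. For theta functions of root systems it is due to Macdonald~\cite{MacA} and Looijenga~\cite{Lo}, and Ganter~\cite{Ga} relates that theory to the equivariant elliptic cohomology of $G/H$. The idea that reflections are responsible for the cancellation of poles in the present problem is in~\cite[\S 4.2]{BTer}. Our contribution is to apply the principle to the whole localization sum, with affine reflections. We have not found this proof in the literature.

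The paper is organized as follows.

Section 2 recalls the localization formula, writes it for $G/H$, and expresses the $SU$-condition in terms of coroots.

Section 3 contains the proof. Proposition~\ref{key} is the analytic statement and Theorem~\ref{main} is the rigidity theorem.

Section 4 treats the two companion results of~\cite[\S 4]{BTer}, on the elliptic genus of level $N$ and on genera given by odd series. The results of~\cite{BTer} on fibrations are not discussed.

\section{Equivariant genera of homogeneous spaces}

\subsection{The localization formula.}
Let $M^{2n}$ be a closed almost complex manifold on which a torus $T$ acts preserving the structure. Let $\TT$ be the Lie algebra of $T$. We write the characters of $T$ as $\exp x\mapsto e^{2\pi i\omega(x)}$ and regard the weights $\omega$ as linear forms on $\TT_{\C}=\TT\otimes\C$. The completed ring $H^{*}(BT;\C)$ is then the ring of formal power series on $\TT_{\C}$.

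For $f(u)=u+\ldots\in\C[[u]]$, the {\it equivariant genus} $\LLL_f^T(M)$ is the integral over $M$ of the class $\prod_j t_j/f(t_j)$, where $t_1,\ldots,t_n$ are the equivariant Chern roots of $M$. It is a power series on $\TT_{\C}$ whose constant term is the Hirzebruch genus $\LLL_f(M)$. Up to the invertible substitution $u_i=f(x_i)$, it is the series obtained by applying $\LLL_f$ to the universal toric genus~\cite{BPR}. The genus is {\it $T$-rigid} on $M$ if $\LLL_f^T(M)=\LLL_f(M)$, that is, if the series is constant.

We use the localization formula~\cite{AB} in the following form, valid for every $f$; see~\cite[Proposition 6.15]{BPR} or~\cite[Theorem 9.4.3]{BP}.

\begin{thm}\label{loc}
If the fixed points $p\in M$ are isolated and have weights $\omega_{p,1},\ldots,\omega_{p,n}$, then
\[
\LLL_f^T(M)=\sum_{p}\prod_{j=1}^{n}\frac{1}{f(\omega_{p,j}(x))}.
\]
\end{thm}

If $f$ converges near $0$, clearing the linear denominators shows that this is also an identity of meromorphic germs at $x=0$.

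\subsection{Roots of an invariant almost complex structure.}
From now on $G$ is a compact connected Lie group and $H$ is a closed connected subgroup such that $G/H$ has positive Euler characteristic. Equivalently, $H$ contains a maximal torus $T$ of $G$. Denote by $R$ the set of roots of $G$, and by $W$ and $W_H$ the Weyl groups of $G$ and $H$. We need only the following standard facts~\cite[\S 4]{Bou}. The only roots proportional to $\beta\in R$ are $\pm\beta$. The coroot $\beta^{\vee}\in\TT$ satisfies $\beta(\beta^{\vee})=2$ and $\alpha(\beta^{\vee})\in\Z$ for all $\alpha\in R$. The group $W$ permutes the roots, permutes the coroots, and contains the reflections
\[
s_{\beta}(x)=x-\beta(x)\beta^{\vee}.
\]

A $G$-invariant almost complex structure $J$ makes the tangent space at $eH$ a complex representation of $H$. Its weights are called the roots of $J$. They form a set $A\subset R$ containing one root from each pair $\pm\alpha$ of roots of $G$ that are not roots of $H$~\cite{BH}. In particular, {\it no two roots in $A$ are proportional}.

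The fixed points of $T$ are the cosets $wH$ with $w\in W/W_H$. Left translation by a representative of $w$ preserves $J$, so the weights at $wH$ are $\alpha\circ w^{-1}$, $\alpha\in A$. Put $\varphi=1/f$ and
\begin{equation}\label{defF}
P(x)=\prod_{\alpha\in A}\varphi(\alpha(x)),\qquad F(x)=\sum_{w\in W}P(wx).
\end{equation}
Each fixed point occurs $|W_H|$ times in the sum, so Theorem~\ref{loc} gives
\begin{equation}\label{genusF}
\LLL_f^T(G/H,J)=\frac{1}{|W_H|}\,F.
\end{equation}

\subsection{Homogeneous $SU$-manifolds.}
We call $(G/H,J)$ a {\it homogeneous $SU$-manifold} if $c_1(G/H,J)=0$. Put $\gamma=\sum_{\alpha\in A}\alpha$. The description of $c_1$ by $\gamma$ goes back to~\cite{BH}, and we need it in this form.

\begin{lem}\label{c1}
For every $\beta\in R$, the integer $\gamma(\beta^{\vee})$ is, up to sign, the value of $c_1(G/H,J)$ on a $2$-sphere in $G/H$. In particular, $\gamma(\beta^{\vee})=0$ on a homogeneous $SU$-manifold.
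\end{lem}

\begin{proof}
The homomorphism $SU(2)\to G$ associated with $\beta$ takes $\operatorname{diag}(e^{2\pi it},e^{-2\pi it})$ to $\exp(t\beta^{\vee})\in T$, so it induces a map $\C P^1=SU(2)/S^1\to G/H$. The determinant of the tangent bundle of $G/H$ pulls back to $SU(2)\times_{S^1}\C$, where $S^1$ acts on $\C$ with weight $\gamma(\beta^{\vee})$. This line bundle has degree $\pm\gamma(\beta^{\vee})$.
\end{proof}

\section{Rigidity of the Krichever genus}

\subsection{Proof based on affine reflections.}
Fix a lattice $\Lambda=2\omega_1\Z+2\omega_2\Z$ in $\C$, and keep the notation~\eqref{defF}.

\begin{prop}\label{key}
Let $\varphi$ be a meromorphic function on $\C$ whose poles are simple and lie in $\Lambda$, and let $\varphi(u+\lambda)=\kappa(\lambda)\varphi(u)$ for a homomorphism $\kappa\colon\Lambda\to\C^{*}$. Assume that
\begin{equation}\label{cond}
\kappa(\lambda)^{\gamma(\beta^{\vee})}=1\quad\text{for all }\lambda\in\Lambda,\ \beta\in R.
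\end{equation}
Then $F$ is constant.
\end{prop}

\begin{proof}
{\it Symmetries.} Let $\lambda\in\Lambda$ and $\beta\in R$. Since the numbers $\alpha(\beta^{\vee})$ are integers,
\[
P(x+\lambda\beta^{\vee})=\kappa(\lambda)^{\gamma(\beta^{\vee})}P(x)=P(x).
\]
As $W$ permutes the coroots, all the vectors $\lambda\beta^{\vee}$ are periods of $F$. Also $F$ is $W$-invariant, being a sum over $W$. Hence $F$ is invariant under the affine reflection
\[
r(x)=s_{\beta}(x)+\lambda\beta^{\vee}=x-\ell(x)\beta^{\vee},\qquad\text{where }\ \ell(x)=\beta(x)-\lambda .
\]
This map satisfies $\ell\circ r=-\ell$ and fixes every point of the hyperplane $\ell=0$. We call these hyperplanes {\it mirrors}.

{\it Absence of poles.} The poles of a summand $P(wx)$ lie on mirrors. They are at most simple, because no two of the roots $\alpha\circ w$, $\alpha\in A$, are proportional. So on a small ball around any given point we can write
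\[
F=\frac{h}{\ell_1\cdots\ell_m},
\]
where $h$ is holomorphic and $\ell_1=0,\ldots,\ell_m=0$ are distinct mirrors through that point. Take $m$ as small as possible, and suppose that $m\geq 1$. The function $\ell_1F=h/(\ell_2\cdots\ell_m)$ is holomorphic at the points of the first mirror that lie on none of the others. The reflection in this mirror fixes these points and changes the sign of $\ell_1F$, so $\ell_1F$ vanishes at them. By continuity $h$ vanishes on $\ell_1=0$. Then $h/\ell_1$ is holomorphic, contrary to the choice of $m$. Thus $F$ is entire.

{\it Conclusion.} The function $F$ depends on $x$ only through the values of the roots, so it is determined by its restriction to the complex span $V$ of the coroots. The periods $\lambda\beta^{\vee}$ span $V$ over $\R$. Hence $F$ is bounded on $V$, and it is constant by Liouville's theorem.
\end{proof}

Let $\sigma$ and $\zeta$ be the Weierstrass functions of $\Lambda$. For $v\in\C\setminus\Lambda$ and $\mu\in\C$, the {\it Krichever genus}~\cite{KR} is the genus $\LLL_f$ given by
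\begin{equation}\label{krich}
\frac{1}{f(u)}=\varphi(u)=e^{(\zeta(v)-\mu)u}\,\frac{\sigma(v-u)}{\sigma(v)\sigma(u)}.
\end{equation}
The function $\sigma$ is entire and odd, and its zeros are the points of $\Lambda$, all simple. It satisfies
\[
\sigma(u+\lambda)=\pm e^{\eta(\lambda)(u+\lambda/2)}\sigma(u),\qquad\lambda\in\Lambda,
\]
where the sign depends only on $\lambda$, and $\eta\colon\Lambda\to\C$ is the homomorphism with $\eta(2\omega_j)=2\zeta(\omega_j)$; see~\cite[Ch.~XX]{WW}. Therefore the poles of $\varphi$ are simple and lie in $\Lambda$, and
\begin{equation}\label{mult}
\varphi(u+\lambda)=\kappa(\lambda)\varphi(u),\qquad \kappa(\lambda)=e^{(\zeta(v)-\mu)\lambda-\eta(\lambda)v}.
\end{equation}

\begin{thm}\label{main}
Let $(G/H,J)$ be a homogeneous $SU$-manifold of positive Euler characteristic, with the canonical action of the maximal torus $T$. Then the Krichever genus is $T$-rigid on $(G/H,J)$ for all $\Lambda$, $v$ and $\mu$.
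\end{thm}

\begin{proof}
By Lemma~\ref{c1} all the exponents in~\eqref{cond} are zero. By~\eqref{mult}, Proposition~\ref{key} applies, so $F$ is constant. By~\eqref{genusF} the series $\LLL_f^T(G/H,J)$ is constant as well.
\end{proof}

\begin{rem}
Rigidity for any subtorus of $T$ follows by restriction. The theorem also extends to the universal Krichever genus, and so to degenerate elliptic curves. Indeed, the coefficients of $f$, and hence those of $\LLL_f^T(G/H,J)$, are polynomials over $\Q$ in $\mu$, $\wp(v)$, $\wp'(v)$ and $g_2$; see~\cite[\S E.5]{BP}. The quadruples that come from lattices fill the complement of the discriminant in $\C^4$, and a polynomial that vanishes there is zero.
\end{rem}

\subsection{Examples.}

\begin{ex}
On $S^6=G_2/SU(3)$ the roots of $J$ are $x_1,x_2,x_3$ with $x_1+x_2+x_3=0$, and there are two fixed points, with opposite weights. By Theorem~\ref{main},
\[
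\LLL_f(S^6,J)=\varphi(x_1)\varphi(x_2)\varphi(x_3)+\varphi(-x_1)\varphi(-x_2)\varphi(-x_3)
\]
wherever the terms are defined. Take $(x_1,x_2,x_3)=(v,t,-v-t)$ with generic $t$. The first term vanishes since $\varphi(v)=0$, and the second gives the known value
\[
\LLL_f(S^6,J)=-\frac{\sigma(2v)}{\sigma(v)^4}=\wp'(v).
\]
\end{ex}

\begin{ex}
Condition~\eqref{cond} cannot be dropped. For $\C P^1=SU(2)/T$ we have $A=\{\alpha\}$, $\gamma(\alpha^{\vee})=2$, and $F=\varphi(u)+\varphi(-u)$ with $u=\alpha(x)$. For the function~\eqref{krich}, the residue of $F$ at $u=\lambda$ is $\kappa(\lambda)-\kappa(\lambda)^{-1}$. So $F$ is always regular at the origin, but it is entire exactly when $\kappa^2=1$, which is~\eqref{cond}.
\end{ex}

\section{Other Hirzebruch genera on homogeneous spaces}

\subsection{Rigidity of the elliptic genus of level $N$.}
The {\it elliptic genus of level $N$}~\cite{HLN},~\cite{KR} is given by~\eqref{krich} with $Nv\in\Lambda$ and $\mu=\zeta(v)-\eta(Nv)/N$. The next theorem is the homogeneous case of Hirzebruch's rigidity theorem, treated in~\cite[\S 4.3]{BTer}.

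\begin{thm}
Suppose that $c_1(G/H,J)$ is divisible by $N$ in $H^2(G/H;\Z)$, or that $\gamma$ is divisible by $N$ in the weight lattice. Then the elliptic genus of level $N$ is $T$-rigid on $(G/H,J)$.
\end{thm}

\begin{proof}
All the integers $\gamma(\beta^{\vee})$ are divisible by $N$, in the first case by Lemma~\ref{c1} and in the second by definition. Legendre's relation says that $\eta(\lambda')\lambda-\eta(\lambda)\lambda'\in2\pi i\Z$ for $\lambda,\lambda'\in\Lambda$. So~\eqref{mult} gives
\[
\kappa(\lambda)^N=e^{\eta(Nv)\lambda-\eta(\lambda)Nv}=1.
\]
Thus~\eqref{cond} holds, and we apply Proposition~\ref{key} and~\eqref{genusF}.
\end{proof}

\subsection{Genera given by odd series.}
A symmetry of the sum~\eqref{defF} also accounts for the vanishing results of~\cite[\S 4.4]{BTer} for invariant almost complex structures. The following statement is the algebraic form of a familiar fact: an equivariant diffeomorphism that reverses the orientation forces an oriented equivariant genus to vanish.

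\begin{prop}
Let $R_H^{+}$ be a system of positive roots of $H$. Suppose that some $s\in W$ with $\det s=-1$ maps $R_H^{+}$ to itself. Then $\LLL_f^T(G/H,J)=0$ for every odd series $f$ and every invariant almost complex structure $J$.
\end{prop}

\begin{proof}
The set $S=A\cup R_H^{+}$ contains one root from each pair $\pm\beta$ in $R$, so $s$ permutes $S$ up to signs. The product $\prod_{\beta\in S}\beta$ is multiplied by $\det s=-1$, so the number of sign changes is odd. Since $f$ is odd, $\prod_{\beta\in S}f(\beta(x))$ also changes sign under $s$. The part of this product taken over $R_H^{+}$ is invariant, and hence $P(sx)=-P(x)$. Replacing $w$ by $sw$ in~\eqref{defF} gives $F=-F$.
\end{proof}

\begin{ex}
If a root $\beta$ of $G$ is orthogonal to all the roots of $H$, we can take $s=s_{\beta}$. This covers the flag manifolds $U(n)/T^n$ with $n\geq 2$. For $U(km)/U(m)^k$ with $k\geq 2$ and $m$ odd, we can take for $s$ the permutation that exchanges two blocks, which is a product of $m$ transpositions.
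\end{ex}

\end{document}
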